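# Hexagonal circle webs with a polar twisted cubic: a short proof and a corrected classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the hexagonal 3-webs of circles whose polar curve is a twisted cubic. The proof uses one residue computation and the two rulings of a quadric. It recovers Agafonov's two-parameter family, including the uniqueness of its parameters. It also shows that his theorem is false as stated: his family consists exactly of those solutions that meet the real sphere in four points, and there is a further two-parameter family of solutions.

## 1. Known results and new results

Let $\langle p,p\rangle=X^2+Y^2+Z^2-U^2$. This form defines the sphere $\mathbb S\subset\mathbb{RP}^3$ and its complexification $Q\subset\mathbb{CP}^3$. *Möbius transformations* are the real projective transformations preserving $\mathbb S$.

A *3-web of circles* consists of three pairwise transverse foliations of an open subset of $\mathbb S$ by circular arcs. It is *hexagonal* if it is locally diffeomorphic to three families of parallel lines. Its *polar curve* is a twisted cubic $N$ if the poles of the planes of all its circles lie on $N$.

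Blaschke and Bol [BB] asked for all hexagonal 3-webs of circles. Volk [V] and Strubecker [St] settled the case of planar polar curves, using the Graf–Sauer theorem [GS]. Shelekhov [Sh] completed the case of three lines. After examples by Nilov [N], Agafonov [A1] settled the case of a conic and a line.

For twisted cubics, Agafonov [A2, Theorem 1] states that the polar curve of a hexagonal web is Möbius equivalent to exactly one of the curves

$$A_{m,x_0}:\quad \big[\,m(t^2-1):t(t^2-1):mx_0t:mx_0t^2\,\big],\qquad m,x_0>0,$$

and that the ideal of this curve is generated by

$$Z^2-U^2+x_0XU,\qquad XU-mYZ,\qquad XZ+mY(x_0X-U).\tag{1}$$

**This list is incomplete**, so the statement cannot be proved as printed. Section 5 gives an explicit counterexample. We prove the complete classification, which also determines exactly when Agafonov's conclusion holds. For $a,b>0$ put

$$N_{a,b}:\quad\big[\,t^2-a^2:\ t(t^2-a^2):\ bt(t^2+1):\ ab(t^2+1)\,\big].$$

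**Theorem.**

1. *A real twisted cubic is the polar curve of a hexagonal 3-web of circles if and only if it is Möbius equivalent to some $N_{a,b}$ with $b<\max(a,1/a)$. The pair $(a,b)$ is unique.*
2. *Such a cubic meets $\mathbb S$ in four, three or two points according as $b<a$, $b=a$ or $b>a$. In the first case it is equivalent to exactly one $A_{m,x_0}$, and every $A_{m,x_0}$ occurs. In the other cases, $a\le b<1/a$, it is equivalent to none.*
3. *The ideal of $A_{m,x_0}$ is generated by (1). The ideal of $N_{a,b}$ is generated by the $2\times2$ minors of*
$$\begin{pmatrix}X&U&Z-bY\\ Y&aZ&bX+aU\end{pmatrix}.$$

**Corollary.** *A 3-web of circles with polar twisted cubic $N$ is hexagonal if and only if the complexification of $N$ passes through the four vertices of a skew quadrilateral whose sides lie on $Q$.*

To my knowledge, [A2] contains the only earlier argument for this classification. It uses a lemma on web singularities from [A1], three lemmas on limit positions of bisecants, Poncelet's porism, and three separate normalizations. Hexagonality is then checked by a computation that is not displayed.

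The proof below uses none of these ingredients. It produces the quadrilateral directly, and the quadrilateral gives the normal form, its uniqueness, and an explicit map to parallel lines. The proof, the corollary and the webs with $a\le b<1/a$ are new.

Two ideas are borrowed. Eliminating unknown functions by differentiation is Abel's method (see [PP, §2.1]). Extracting constraints from the singular locus of a hexagonal web is the idea behind [Sh], [MP], [A1] and [A2]. No result of these works is used.

## 2. The sphere as a quadric of cubic polynomials

Write $N=[\Gamma(t)]$, where the four components of $\Gamma$ form a basis of the real polynomials of degree at most 3. The map

$$p\longmapsto f_p(t)=\langle p,\Gamma(t)\rangle$$

identifies $\mathbb C^4$ with the space of cubics. As usual, a polynomial of degree less than 3 has a root at $\infty$. The quadric $Q$ is given by the nondegenerate form $q(f_p)=\langle p,p\rangle$.

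Two twisted cubics are Möbius equivalent exactly when their forms $q$ are proportional after a real fractional-linear change of $t$. Indeed, if the forms are proportional, the linear map $p\mapsto\tilde p$ defined by $f_p=\tilde f_{\tilde p}$ rescales $\langle\ ,\ \rangle$ and takes one curve to the other. Conversely, two parametrizations of one curve differ by such a change of $t$.

The circle with pole $\Gamma(c)$ is

$$C_c=Q\cap\{f(c)=0\}.$$

If $\Gamma(c)\notin Q$, it is a smooth conic. Otherwise it consists of two distinct lines, one from each ruling of $Q$. Lines from different rulings always meet. Complex conjugation exchanges the rulings, because $\mathbb S$ contains no real line.

The three web circles through $p$ correspond to the three distinct real roots $x,y,z$ of $f_p$. Near a cubic with distinct roots, the roots are local coordinates on $\mathbb P^3$. In these coordinates the sphere has the symmetric equation

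$$F(x,y,z):=q\big((t-x)(t-y)(t-z)\big)=0.$$

The leaves are the level curves of $x,y,z$. Transversality means $F_xF_yF_z\ne0$. Hexagonality means that, locally on the sphere,

$$u_1(x)+u_2(y)+u_3(z)=\text{const}\tag{2}$$

for smooth functions $u_j$ with nonvanishing derivatives.

For $c,e\in\mathbb C$, possibly equal, let $L_{ce}$ be the projective line of cubics divisible by $(t-c)(t-e)$. "Generic" will mean "with finitely many exceptions".

## 3. Hexagonality forces a quadrilateral

**Proposition.** *If the web is hexagonal, there are four distinct parameter values $c_{11},c_{12},c_{21},c_{22}$, with $c_{11},c_{22}$ real and $c_{21}=\overline{c_{12}}$, such that*

$$q(f)=\alpha\,f(c_{11})f(c_{22})+\beta\,f(c_{12})f(c_{21}),\qquad \alpha,\beta\in\mathbb R\setminus\{0\}.$$

Fix a point near which (2) holds, and choose the parameter $t$ so that $x=\infty$ there. Then $C_\infty$ is smooth. Also, $u_1$ is a smooth function of $1/x$ with nonzero derivative, so

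$$u_1''(x)/u_1'(x)=-2/x+O(x^{-2}).\tag{3}$$

Let $\Omega$ be the half $1/x>0$ of a small coordinate neighbourhood of this point.

### Step 1. A residue identity

**Lemma 1.** *There is one real rational function $R$ with $u_j''/u_j'=R$ for $j=1,2,3$.*

*Proof.* Comparing $dF$ with the differential of (2) gives

$$u_1'(x)/u_2'(y)=F_x/F_y\quad\text{on }\Omega.\tag{4}$$

Take the logarithmic derivative along the tangent field $\partial_x-(F_x/F_z)\partial_z$:

$$\frac{u_1''(x)}{u_1'(x)}=\frac{F_{xx}}{F_x}-\frac{F_{xy}}{F_y}-\frac{F_{xz}}{F_z}+\frac{F_xF_{yz}}{F_yF_z}.$$

The right side is symmetric in $y,z$, so it is a rational function $h(x,[f])$ of the cubic and its root $x$. Since $F$ is symmetric, we also have $u_2''/u_2'=h(y,[f])$ and $u_3''/u_3'=h(z,[f])$.

Regard $h$ as a rational function on

$$I=\{(c,[f]):\ c\in\mathbb C,\ \Gamma(c)\notin Q,\ [f]\in C_c\}.$$

This is a bundle of smooth conics over the complement of a finite set, hence an irreducible surface. The sheet $c=x$ over $\Omega$ is an open set of smooth real points of $I$, so it is Zariski dense. On this sheet the derivative of $h$ along the conics vanishes. It therefore vanishes identically. As the conics are connected, $h$ is a rational function $R(c)$. This function is real because it is real on an interval. ∎

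By (4) and Lemma 1, the identity

$$d\log(F_x/F_y)=R(x)\,dx-R(y)\,dy\tag{5}$$

holds on $\Omega$, and so do the identities obtained by permuting $x,y,z$.

Consider the complex surface $S=\{F=0\}\subset\mathbb C^3$. Its quotient by permutations is an open subset of the irreducible quadric $Q$. Hence permutations act transitively on the irreducible components of $S$, and each component contains a permuted copy of $\Omega$. On every component, therefore, $F_xF_y\not\equiv0$ and (5) holds.

For generic $w$, it follows that $F_xF_y$ has finitely many zeros on the plane curve

$$E_w=\{(x,y):F(x,y,w)=0\}.$$

In particular, neither $x$ nor $y$ is constant on a branch of $E_w$. Take any branch through a point $(c,e)$, and let $\mu,\nu\ge1$ be the orders of $x-c$ and $y-e$ on it. Then $F_x/F_y=-dy/dx$ has order $\nu-\mu$. Taking residues in (5) gives

$$\nu-\mu=\mu\operatorname{res}_cR-\nu\operatorname{res}_eR.$$

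With $\rho(c)=1+\operatorname{Re}\operatorname{res}_cR$, we obtain

$$\mu\,\rho(c)=\nu\,\rho(e).\tag{6}$$

By (3), the residues of $R$ in $\mathbb C$ sum to $-2$, so

$$\sum_{c\in\mathbb C}\big(1-\rho(c)\big)=2.\tag{7}$$

Thus the set $\Sigma=\{c\in\mathbb C:\rho(c)<1\}$ is nonempty. It is finite and invariant under conjugation.

### Step 2. The points of $\Sigma$ give lines on $Q$

**Lemma 2.** *For every $c\in\Sigma$ there are $e\ne e'$ in $\Sigma$ with $C_c=L_{ce}\cup L_{ce'}$.*

*Proof.* The coefficient of $y^2$ in $F(c,y,w)$ is $q((t-c)(t-w))$. It is nonzero for generic $w$, since $C_\infty$ contains no line. The two roots in $y$ then give the intersection of $C_c$ with the line $L_{cw}$.

Suppose these roots are distinct for generic $w$. At either root $e$ we have $F_y\neq0$, so $\mu=1$, and (6) gives $\rho(e)=\rho(c)/\nu<1$. Both roots thus lie in the finite set $\Sigma$. Some pair $e\neq e'$ therefore occurs for infinitely many $w$. Then $L_{ce}$ and $L_{ce'}$ lie in $C_c$, as required.

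Otherwise the roots coincide for generic $w$. Call such a $c$ *exceptional*. The lines $L_{cw}$ are the tangents of the smooth conic $K$ parametrized by $w\mapsto(t-c)(t-w)^2$, and a generic one meets $C_c$ in a single point. At most two tangents of $K$ pass through any point, so $C_c$ is not a pair of distinct lines. It is therefore a smooth conic with the same tangents as $K$, which means $C_c=K$.

In particular $(c,w)\in E_w$. Since $\rho(w)=1$ for generic $w$, (6) gives $\rho(c)>0$. By (7), $\Sigma$ contains another point $c'$. The line $L_{cc'}$ is tangent to $K$, so it meets $Q$ only at $(t-c)(t-c')^2$.

If $c'$ is exceptional, this line also meets $Q$ at $(t-c')(t-c)^2$. If not, then $C_{c'}=L_{c'e}\cup L_{c'e'}$ with $e\ne e'$, and the line meets $Q$ at the two points $(t-c)(t-c')(t-e)$ and $(t-c)(t-c')(t-e')$. Either case is a contradiction, so no $c$ is exceptional. ∎

### Step 3. The set $\Sigma$ is a $2\times2$ grid

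Fix one ruling of $Q$. Let $B_1,\dots,B_n$ be the sets $\{c,e\}\subset\Sigma$, of one or two elements, for which $L_{ce}$ belongs to this ruling. By Lemma 2 they partition $\Sigma$. Their conjugates $\overline B_1,\dots,\overline B_n$ form the corresponding partition for the other ruling.

The lines given by $B_j$ and $\overline B_k$ are different, so $B_j\ne\overline B_k$. These lines meet, and a nonzero cubic cannot be divisible by two coprime quadratics. Hence $B_j\cap\overline B_k$ consists of exactly one point $c_{jk}$.

It follows that $n=|B_j|\le2$. If $n=1$, then $B_1=\Sigma=\overline B_1$, which we have excluded. So $n=2$, and $\overline{c_{jk}}=c_{kj}$.

The four values $f(c_{jk})$ are linear coordinates on the space of cubics. The form $q$ vanishes whenever a row or a column of the matrix $(f(c_{jk}))$ vanishes. It can therefore contain only the monomials $f(c_{11})f(c_{22})$ and $f(c_{12})f(c_{21})$. Their coefficients are real and nonzero because $q$ is real and nondegenerate. This proves the Proposition. ∎

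## 4. Proof of the Theorem

### Normal form

A real change of parameter takes $c_{11},c_{22}$ to $\pm a$, with $a>0$, and $c_{12},c_{21}$ to $\pm i$. To find it, send the real pair to $0,\infty$, scale the other pair onto the unit circle, apply $t\mapsto(t-1)/(t+1)$, and scale again. The sphere becomes

$$f(a)f(-a)=\lambda f(i)f(-i),\qquad\lambda\in\mathbb R\setminus\{0\}.$$

In terms of the roots, this is

$$\varphi(x)\varphi(y)\varphi(z)=\lambda,\qquad \varphi(t)=\frac{t^2-a^2}{t^2+1}.\tag{8}$$

The substitution $t\mapsto1/t$ replaces $(a,\lambda)$ by $(1/a,-\lambda/a^6)$. We may therefore assume $\lambda=a^2b^2$ with $b>0$.

For the curve $N_{a,b}$ and $p=(X,Y,Z,U)$ we have

$$f_p(\pm a)=ab(1+a^2)(\pm Z-U),\qquad f_p(\pm i)=-(1+a^2)(X\pm iY).$$

So for this curve too, the sphere is $f(a)f(-a)=a^2b^2f(i)f(-i)$. By Section 2, $N$ is Möbius equivalent to $N_{a,b}$.

### Existence and hexagonality

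The critical points of $\varphi$ are $0$ and $\infty$. By (8), $N_{a,b}$ defines a web exactly where $x,y,z$ are real, distinct, and different from $0,\infty$. This web is hexagonal, since (2) holds with $u_j=\log|\varphi|$.

It remains to decide when this domain is nonempty. The function $\varphi$ maps $\mathbb R\setminus\{0\}$ onto $(-a^2,1)$. A positive product of three distinct numbers from this interval has zero or two negative factors, and such products fill the interval $(0,\max(1,a^4))$. So the web exists exactly when $a^2b^2<\max(1,a^4)$, that is, when $b<\max(a,1/a)$.

### Uniqueness

The points $t=\pm a$ and $t=\pm i$ of $N_{a,b}$ are $[0:0:\pm1:1]$ and $[1:\pm i:0:0]$. They are the vertices of a skew quadrilateral on $Q$.

A twisted cubic $N\not\subset Q$ has at most one such inscribed quadrilateral. Indeed, only two lines of $Q$ pass through a vertex, and each meets $N$ in at most one further point, so one vertex determines the others. Two quadrilaterals would thus have eight distinct vertices, whereas $N\cap Q$ has at most six points.

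An equivalence between $N_{a,b}$ and $N_{a',b'}$ therefore induces a real fractional-linear map $g$ taking $\{\pm a\}$ to $\{\pm a'\}$ and $\{\pm i\}$ to itself. The maps $g(-t)$ and $-g(t)$ agree at four points, so they are equal. Hence $g$ preserves $\{0,\infty\}$, and $g(t)=\pm t$ or $\pm1/t$. The second possibility changes the sign of $\lambda$, so it cannot occur. Thus $(a,b)=(a',b')$, and part 1 is proved.

### Agafonov's family

On $N_{a,b}$,

$$\langle\Gamma,\Gamma\rangle=(t^2-a^2)(t^2+1)\big((1+b^2)t^2-(a^2-b^2)\big).$$

This gives the numbers of real intersection points stated in part 2.

Suppose $b<a$, and put $r=\sqrt{a^2-b^2}$ and $s=\sqrt{1+b^2}$. The map

$$(X,Y,Z,U)\longmapsto\Big(\frac{aX+bU}{r},\ \frac{Y+bZ}{s},\ \frac{Z-bY}{s},\ \frac{bX+aU}{r}\Big)$$

preserves $\langle\ ,\ \rangle$. It takes $\Gamma(rt/s)$ to $r^3/s^2$ times the parametrization of $A_{m,x_0}$, where

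$$m=\frac{a(1+b^2)}{a^2-b^2},\qquad mx_0=\frac{b(1+a^2)}{a^2-b^2}.$$

For positive parameters these equations are equivalent to

$$b^2=\frac{a(am-1)}{m+a},\qquad (mx_0)^2=\Big(m-\frac1a\Big)(m+a).$$

Fix $m>0$. The first equation has a solution $0<b<a$ exactly when $a>1/m$. On that range, the right side of the second equation increases strictly from $0$ to $\infty$. So $(a,b)\mapsto(m,x_0)$ is a bijection from $\{0<b<a\}$ onto $\{m,x_0>0\}$. Together with the uniqueness in part 1, this proves part 2.

### The ideals

The quadrics containing a twisted cubic form a three-dimensional vector space and generate its ideal. The quadrics (1) vanish on $A_{m,x_0}$ by substitution. They are independent, since each of $Z^2,YZ,XZ$ occurs in only one of them.

On $N_{a,b}$, the first row of the matrix in part 3 is a basis of the polynomials of degree at most 2, and the second row is $t$ times the first. Up to column operations, this is the standard matrix whose minors generate the ideal of a twisted cubic. This proves part 3. ∎

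### Proof of the Corollary

If the web is hexagonal, then $N$ is equivalent to some $N_{a,b}$, whose quadrilateral was exhibited above.

Conversely, an inscribed quadrilateral on $Q$ is unique, hence invariant under conjugation. Choose $t$ so that its vertices have finite parameters. The side joining $\Gamma(c)$ and $\Gamma(e)$ lies on $Q$, so it equals its polar line $L_{ce}$. The four parameters therefore satisfy the conclusion of Lemma 2. Step 3 and the normalization then give (8), so the web is hexagonal. ∎

## 5. An explicit web missing from the earlier list

This example can be checked without Section 3. Take

$$\Gamma(t)=\big(2(t^2-1),\ t(t^2-1),\ t(t^2+4),\ t^2+4\big),$$

which is $N_{1/2,1}$ with $t$ replaced by $t/2$. Here

$$f_p(1)f_p(-1)=25(U^2-Z^2),\qquad f_p(2i)f_p(-2i)=100(X^2+Y^2).$$

The parameters of the three circles through a point of the sphere therefore satisfy

$$\frac{x^2-1}{x^2+4}\cdot\frac{y^2-1}{y^2+4}\cdot\frac{z^2-1}{z^2+4}=\frac14 .$$

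At $p=[2\sqrt5:-4:3:3\sqrt5]\in\mathbb S$ we have $f_p=(t-\sqrt5)(16-t^2)$. Its roots are real, distinct, finite and nonzero. So the circles form a real 3-web near $p$, and taking logarithms shows that it is hexagonal.

Since $\langle\Gamma,\Gamma\rangle=(t^2-1)(t^2+4)(2t^2+3)$, the polar curve meets $\mathbb S$ in exactly two points. On $A_{m,x_0}$, however,

$$\langle\Gamma,\Gamma\rangle=(t^2-1)\big[(t^2+m^2)(t^2-1)-m^2x_0^2t^2\big].$$

The bracket is negative at $t=\pm1$ and positive for large $|t|$, so this polynomial has at least four real zeros. The example is therefore not Möbius equivalent to any $A_{m,x_0}$.

The omission in [A2] concerns its two "boundary circles", along which two of the foliations are tangent. In our parameter they are $C_0$ and $C_\infty$. That paper treats the case where both are ordinary real circles and the case where they are complex conjugate to each other. But on $N_{a,b}$ the pole $\Gamma(0)=[-a:0:0:b]$ lies on the sphere when $b=a$ and inside it when $b>a$. Then $C_0$ is defined over $\mathbb R$ but has one real point or none. These are exactly the missing cases.
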